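\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\ba}{\bm{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\title{Bases for the Abelian functions of every $(n,s)$-curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $(n,s)$-curve and every $m$ we construct a basis for the Abelian functions with poles of order at most $m$ along the theta divisor. Its entries are homogeneous polynomials in the Kleinian $\wp$-functions, with rational coefficients independent of the curve parameters. Their Sato weights are given by a hook length formula, summed over the $(n,s)$-core partitions. As consequences we prove England's conjecture that a basis must contain a function of minimal weight, and obtain addition formulae with polynomial coefficients in every genus. For hyperelliptic curves we also give a combinatorially indexed basis.
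\end{abstract}

\section{Introduction}

This paper gives a basis for the space $\Gamma(m)$ of Abelian functions with poles of order at most $m$ along the theta divisor, for all $(n,s)$-curves and all $m$. The dimension is $m^g$, and theta functions with characteristics supply a basis which depends on the periods. For the derivation of differential equations and addition formulae one wants instead a list of homogeneous polynomials in the $\wp$-functions, the same for all curves of a given type. Finding such a list is known as the basis problem.

England \cite{E} solved it for $\Gamma(3)$ on the $(3,5)$-curve, by designing classes of functions with cancelling poles and testing them against the $\sigma$-expansion. He conjectured that a basis always contains a function of weight $-m\,\mathrm{wt}(\sigma)$. The curves of genus three were treated for $m\le4$ in \cite{EEO}. England and Athorne \cite{EA} then used multilinear Hirota operators to produce infinitely many functions of each pole order, and built bases from them in genus three. Cho and Nakayashiki \cite{CN} dealt with non-singular theta divisors, which covers $g\le2$, and Nakayashiki \cite{N11} found a basis for the whole affine ring of a hyperelliptic Jacobian of genus three. We know of no earlier solution for all $m$ on any curve with $g\ge4$.

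Our solution is Theorem \ref{thm:main}, which restricts neither $n$, $s$ nor $m$. Its functions also form a basis over the polynomial ring in the curve parameters, so no denominators arise when they are used. The formula contains a parameter in general position, for which we give explicit but very large integer values. For $n=2$, Theorem \ref{thm:hyp} removes this parameter in favour of a combinatorial rule. We have not found such a rule for $n\ge3$.

\vspace{3mm}

The Weierstrass theory shows the pattern. There $\Gamma(m)$ has the basis $1,\wp,\wp',\dots,\wp^{(m-2)}$. When $g_2$ and $g_3$ tend to zero, $\sigma(u)$ tends to $u$, and the products of these functions with $\sigma^m$ tend to multiples of $u^m,u^{m-2},\dots,u,1$. The same space is spanned by the polynomials
\[
(u+a_1)\cdots(u+a_m),\qquad a_1+\dots+a_m=0 .
\]
In higher genus the Schur--Weierstrass polynomial takes the place of $u$. On a smooth Jacobian it is classical that such products of translates span $\Gamma(m)$. The difficulty is to show that no dimension is lost in the limit, which we do using Haiman's vanishing theorem \cite{H}.

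Section \ref{sec:con} defines the functions and Section \ref{sec:bases} constructs the bases, using a proposition proved in Section \ref{sec:limit}. Section \ref{sec:ex} treats the hyperelliptic curves and the $(3,5)$-curve, and Section \ref{sec:add} the differential equations and addition formulae.

\section{Constructing Abelian functions}\label{sec:con}

Fix coprime integers $2\le n<s$. An \textbf{$(n,s)$-curve} is a non-singular curve
\begin{equation}\label{eq:curve}
f(x,y)=y^n-x^s-\sum_{ni+sj<ns}\mu_{ij}x^iy^j=0,
\end{equation}
completed by one point $\infty$. Its genus is $g=\frac12(n-1)(s-1)$. Let $\Sigma=\{\gamma_1<\gamma_2<\cdots\}$ be the semigroup generated by $n$ and $s$, with $\gamma_1=0$, and let $2g-1=w_1>\dots>w_g=1$ be its gaps. The numbers $\lambda_j=j+g-1-\gamma_j$ form a partition $\lambda$ with $g$ parts and of size
\[
\ell=\tfrac1{24}(n^2-1)(s^2-1).
\]
The Sato weights of the parameters and of $\bu=(u_1,\dots,u_g)$ are $\mathrm{wt}(\mu_{ij})=ni+sj-ns<0$ and $\mathrm{wt}(u_i)=w_i$.

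Written in the power sums $p_k$, the Schur function $s_\lambda$ involves only $p_{w_1},\dots,p_{w_g}$ \cite{BEL}. Putting $u_i=p_{w_i}/w_i$ gives the \textbf{Schur--Weierstrass polynomial} $S(\bu)$. We normalise the Kleinian $\sigma$-function as in \cite{N10}, with the variables numbered as in \cite{E}, and take from \cite{N10} the following facts.
\begin{itemize}
\item The function $\sigma(\bu)$ is entire and its divisor on the Jacobian $J$ is the theta divisor $\Theta$. Translation by a period multiplies it by the exponential of an affine function of $\bu$.
\item Its Taylor series lies in $\mathbb{Q}[\mu][[\bu]]$, is homogeneous of weight $\ell$, and equals $S(\bu)$ at $\mu=0$.
\end{itemize}
As usual $\wp_{i_1\dots i_r}=-\partial_{i_1}\cdots\partial_{i_r}\log\sigma$ for $r\ge2$, and $\Gamma(m)=H^0(J,\cO(m\Theta))$. Since $\Gamma(1)=\C$ we assume $m\ge2$.

\begin{definition}
A \textbf{universal function} of level $m$ and weight $-w$ is a choice of $F\in\Gamma(m)$ for each $(n,s)$-curve, such that $\sigma^mF$ is given by a series in $\C[\mu][[\bu]]$ which is homogeneous of weight $m\ell-w$. Its \textbf{limit} is the polynomial $\sigma^mF|_{\mu=0}$.
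\end{definition}

This includes every homogeneous polynomial $F$ in the $\wp$-functions and the $\mu_{ij}$ which lies in $\Gamma(m)$ for all curves. Indeed, $\sigma^{m+r}F\in\C[\mu][[\bu]]$ for some $r$. Division by $\sigma^r$ can be done recursively on the weight in $\bu$, and each step only inverts multiplication by $S^r$, a linear map independent of $\mu$.

Now let
\[
\mathfrak a=\{(\ba_1,\dots,\ba_m)\in(\C^g)^m:\ \ba_1+\dots+\ba_m=0\}.
\]
For $\ba\in\mathfrak a$ the factors of quasi-periodicity cancel in
\begin{equation}\label{eq:Phi}
\prod_{j=1}^m\frac{\sigma(\bu+\ba_j)}{\sigma(\bu)}
=\exp\Big(-\sum_{r\ge2}\frac1{r!}\sum_{i_1,\dots,i_r}\wp_{i_1\dots i_r}(\bu)\sum_{j=1}^m a_{j,i_1}\cdots a_{j,i_r}\Big),
\end{equation}
so this function of $\bu$ lies in $\Gamma(m)$. The right hand side is its Taylor expansion in $\ba$. We extract the coefficients with multilinear Hirota operators, of the kind studied in \cite{EA}.

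\begin{definition}
Let $\bm{\cD}_j=(\cD_{j,1},\dots,\cD_{j,g})$, for $j=1,\dots,m$, where
\[
\cD_{j,i}=\frac{\partial}{\partial u_i^{[j]}}-\frac1m\sum_{k=1}^m\frac{\partial}{\partial u_i^{[k]}} .
\]
For a polynomial $P$ in these operators put
\[
H_P(\bu)=\sigma(\bu)^{-m}\,P\,\sigma(\bu^{[1]})\cdots\sigma(\bu^{[m]})\Big|_{\bu^{[1]}=\dots=\bu^{[m]}=\bu}.
\]
We write $\cR(\bu,\bv)$ for $H_P(\bu)$ when $P=S(\bv+\bm{\cD}_1)\cdots S(\bv+\bm{\cD}_m)$, and $\cR_w(\bu,\bv)$ for its part of weight $m\ell-w$ in $\bv$.
\end{definition}

The $\cD_{j,i}$ span the constant vector fields on $\mathfrak a$. So if $P$ has weight $-w$ then $H_P$ is a universal function of weight $-w$. By (\ref{eq:Phi}) it is a polynomial in the $\wp$-functions, with rational coefficients if $P$ has them. For $m=2$ the monomials $P$ give multiples of the $Q$-functions of \cite{E}. In genus one with $m=3$ we find $\cR(u,v)=v^3+\wp(u)v-\frac29\wp'(u)$.

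\section{Bases for the spaces of Abelian functions}\label{sec:bases}

\subsection{Passing to the limit}

\begin{lemma}\label{lem:lift}
Universal functions $F_1,\dots,F_r$ of level $m$ with linearly independent limits are linearly independent on every $(n,s)$-curve. Hence $r\le m^g$. If $r=m^g$ then each universal function of level $m$ is uniquely a combination of the $F_a$ with coefficients in $\C[\mu]$.
\end{lemma}

\begin{proof}
Let $T_{ab}(\mu)$ be the coefficient of $\bu^{\beta_b}$ in $\sigma^mF_a$, with the $r$ monomials $\bu^{\beta_b}$ chosen so that $T(0)$ is invertible. The weight of $T_{ab}$ is $\mathrm{wt}(\sigma^mF_a)-\mathrm{wt}(\bu^{\beta_b})$, so $\det T$ is a homogeneous polynomial in $\mu$. Having a non-zero constant term, it is constant. Thus $T^{-1}$ has polynomial entries, and all three claims follow.
\end{proof}

Let $V_w$ be the span of the coefficients of the monomials of weight $w$ in $\ba$ in
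\[
S(\bu+\ba_1)\cdots S(\bu+\ba_m),\qquad \ba\in\mathfrak a,
\]
and let $V=\bigoplus_wV_w$. So $V_w$ consists of polynomials of weight $m\ell-w$, and is spanned by the limits of the $H_P$ of weight $-w$.

A partition $\kappa$ is an \textbf{$(n,s)$-core} if none of its hook lengths is $n$ or $s$. There are finitely many, and their hook lengths are gaps of $\Sigma$ (see Section \ref{ss:weights}). With $[k]=1-q^k$, define
\begin{equation}\label{eq:chi}
\chi_m(q)=\frac{\prod_{i=1}^g[n+s+w_i]}{\prod_{a=1}^{n-1}\prod_{b=1}^{s-1}[a+b]}
\sum_{\kappa}q^{m|\kappa|}\prod_{h}\frac{[n+h][s+h][n-h][s-h]}{[h][-h][n+s+h][n+s-h]} .
\end{equation}
The sum is over the $(n,s)$-cores, and the product over the $|\kappa|$ hook lengths of $\kappa$.

\begin{proposition}\label{prop:key}
We have $\dim V=m^g$ and $\sum_w(\dim V_w)q^w=\chi_m(q)$.
\end{proposition}

The proof occupies Section \ref{sec:limit}. We write $N_w$ for the coefficient of $q^w$ in $\chi_m$. Since $\prod_jS(\ba_j)$ does not vanish identically on $\mathfrak a$, the space $V_{m\ell}$ is that of the constants. So $\chi_m$ is a monic polynomial of degree $m\ell$.

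\begin{lemma}\label{lem:dual}
If the functionals $L_1,\dots,L_{N_w}$ form a basis for the dual of $V_w$, then applying them to $\cR_w(\bu,\bv)$ in the variable $\bv$ gives universal functions whose limits form a basis for $V_w$.
\end{lemma}

\begin{proof}
Take real orthonormal coordinates on $\mathfrak a$, each of a definite weight, and write $\prod_jS(\bu+\ba_j)=\sum_\alpha h_\alpha(\bu)\ba^\alpha$ in them. The operator $\cD_{j,i}$ differentiates along the orthogonal projection to $\mathfrak a$ of a coordinate vector of $(\C^g)^m$. Hence the operator defining $\cR$ is $\sum_\alpha h_\alpha(\bv)\partial_{\ba}^\alpha$, and the limit of $\cR_w$ is
\[
\sum_{\mathrm{wt}(\ba^\alpha)=w}\alpha!\,h_\alpha(\bu)h_\alpha(\bv).
\]
These $h_\alpha$ are real and span $V_w$. In a real basis for $V_w$ the displayed element of $V_w\otimes V_w$ therefore has a positive definite matrix, which is invertible.
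\end{proof}

\subsection{The bases}

\begin{theorem}\label{thm:main}
Let $m\ge2$ and $r=m\ell+1$. Let $\xi$ be any integer greater than $(2m\ell^2)^{\ell m^{g+1}}$, or any transcendental number, and put
\[
\bv^{(k)}=\big(\xi^{k},\xi^{kr},\dots,\xi^{kr^{g-1}}\big).
\]
\begin{enumerate}
\item[(i)] On every $(n,s)$-curve the functions
\[
\cR_w(\bu,\bv^{(k)}),\qquad 0\le w\le m\ell,\quad 1\le k\le N_w,
\]
form a basis for $\Gamma(m)$.
\item[(ii)] There is also a basis, the same for all $(n,s)$-curves, which consists for each $w$ of $N_w$ functions $H_P$ with $P$ a monomial of weight $-w$. Any choice of monomials with independent limits will do.
\item[(iii)] Each universal function of level $m$ is uniquely a combination of either basis with coefficients in $\C[\mu]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lift} and Proposition \ref{prop:key}, all we need is that the limits form a basis for $V$. In (ii) this can be arranged because the limits of the $H_P$ span $V$. In (i), by Lemma \ref{lem:dual}, we must show that evaluation at $\bv^{(1)},\dots,\bv^{(N)}$ is injective on $V_w$, where $N=N_w$.

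Let $\|\cdot\|$ be the sum of the absolute values of the coefficients of a polynomial. Frobenius' formula writes $\ell!\,s_\lambda$ as a sum over the $\ell!$ permutations of a character value times a product of power sums. The character values are integers of modulus at most $\ell!$, and the product of the cycle lengths is at most $2^\ell$. So $\ell!\,S$ has integer coefficients, degree at most $\ell$ and norm at most $(2\ell^2)^\ell$. After eliminating $\ba_m$, it follows that $\ell!^m\prod_jS(\bv+\ba_j)$ is an integer polynomial of norm at most $K=(2m\ell^2)^{m\ell}$. Choose a basis $e_1,\dots,e_N$ for $V_w$ from its coefficients with respect to $\ba_1,\dots,\ba_{m-1}$. Then $\sum_a\|e_a\|\le K$.

All exponents in the $e_a$ are less than $r$, so the polynomials
\[
\hat e_a(X)=e_a(X,X^r,\dots,X^{r^{g-1}})
\]
are still independent. We claim that $D(X)=\det\big(\hat e_a(X^k)\big)_{a,k=1}^N$ is not zero. After a change of basis the $\hat e_a$ have degrees $\delta_1<\dots<\delta_N$. The term of the determinant belonging to a permutation $\pi$ then has degree $\sum_kk\delta_{\pi(k)}$, and only the identity maximises this.

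So $D$ is a non-zero integer polynomial with $\|D\|\le N!\prod_a\|e_a\|\le K^{N}\le K^{m^g}$. A non-zero integer root divides the lowest non-zero coefficient, and therefore $D(\xi)\ne0$.
\end{proof}

The proof shows that all but finitely many $\xi\in\C$ are admissible. In practice (ii) is more economical: it asks for a row reduction involving only the polynomial $S$, which stops at the known rank $N_w$.

\begin{corollary}\label{cor:min}
On any one $(n,s)$-curve, the universal functions of level $m$ and weight at least $-w$ span a space of dimension $N_0+\dots+N_w$. Hence every basis for $\Gamma(m)$ made of universal functions contains one of weight at most $-m\ell$. A homogeneous basis over $\C[\mu]$ has exactly one entry of weight $-m\ell$ and none of lower weight.
\end{corollary}

\begin{proof}
The parameters have negative weights. So by Theorem \ref{thm:main}(iii) a function of weight at least $-w$ is a combination of the basis entries of weight at least $-w$. The weights of a homogeneous basis of a graded free module are unique, and $\chi_m$ is monic of degree $m\ell$.
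\end{proof}

The bases of \cite{E,EEO} have no entries of weight below $-m\ell=-m\,\mathrm{wt}(\sigma)$, so this proves the conjecture in \cite[Section 3.1]{E}.

\section{The rational limit}\label{sec:limit}

In this section we prove Proposition \ref{prop:key}. At $\mu=0$ the curve is $x=t^n$, $y=t^s$, and its affine ring $\C[\Sigma]$ is spanned by the $t^e$ with $e\in\Sigma$.

\subsection{Products of determinants}

Let $A_d^m\subset\C[t_1,\dots,t_d]$ be the span of the products of $m$ determinants
\[
\det(t_a^{e_b})_{a,b=1}^d,\qquad e_1<\dots<e_d\ \text{ in }\Sigma .
\]
Let $\cH_d$ be the Hilbert scheme of $d$ points in $\C^2$, let $\cB$ be its tautological bundle, with fibre $\C[x,y]/I$ at the ideal $I$, and let $\cO(1)=\det\cB$. We use two known results.
\begin{itemize}
\item For $k\ge0$ the bundle $\cB^{\otimes k}$ has no higher cohomology, and its sections are generated by $\C[x,y]^{\otimes k}$ over the ring of symmetric functions of the $d$ points. This is the invariant part of \cite[Theorem 2.1]{H}.
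\item For a flat family of integral curves on a smooth surface, the relative Hilbert scheme of $d$ points is flat, and its fibres are integral local complete intersections of dimension $d$ \cite{AIK}.
\end{itemize}
The Hilbert scheme $X_d$ of the affine curve $y^n=x^s$ is the zero scheme of the section $y^n-x^s$ of $\cB$.

\begin{lemma}\label{lem:haiman}
For every $m\ge1$ we have $H^0(X_d,\cO(m))=A_d^m$ and $H^i(X_d,\cO(m))=0$ for $i>0$.
\end{lemma}

\begin{proof}
Since $X_d$ has codimension $d$, the Koszul complex resolves $\cO_{X_d}(m)$ by the bundles
\[
\textstyle\bigwedge^i\cB^*\otimes\cO(m)\cong\bigwedge^{d-i}\cB\otimes\cO(m-1).
\]
These are direct summands of tensor powers of $\cB$, and so are acyclic. This gives the vanishing, and shows that every section on $X_d$ extends to $\cH_d$. There $\cO(m)$ is a summand of $\cB^{\otimes dm}$, so its sections are spanned by symmetric functions times products of $m$ determinants of monomials in $x,y$. A symmetric function times a determinant is a combination of determinants. Finally $X_d$ is integral, so a section is determined by its values at $d$ distinct smooth points $t_1,\dots,t_d$.
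\end{proof}

Put $\Delta=\prod_{a<b}(t_b-t_a)$. For $F\in A_d^m$ the quotient $F/\Delta^m$ is a symmetric polynomial, and we write
\[
\widetilde F=F\big/\big(\Delta^m(t_1\cdots t_d)^{mg}\big).
\]
Say that $F$ has \emph{excess} $w$ if it is homogeneous of degree $m(\gamma_1+\dots+\gamma_d)+w$. Then $w\ge0$, and for $d\ge g$ the degree of $\widetilde F$ is $w-m\ell$. Let $p_k=\sum_at_a^k$ for $k\ne0$. Any $d$ of the $p_k$ are algebraically independent, their Jacobian being a generalised Vandermonde determinant. We identify $u_i$ with $p_{-w_i}/w_i$. For $k>0$ let $\delta_k=\partial/\partial u_i$ if $k=w_i$, and $\delta_k=0$ if $k\in\Sigma$.

\begin{lemma}\label{lem:stable}
Let $d\ge g+w$. The map $F\mapsto\widetilde F$ identifies the part of $A_d^m$ of excess $w$ with
\begin{equation}\label{eq:stable}
\bigoplus_{\rho}\ \prod_{k\in\rho}(mp_k-\delta_k)\,V_{w-|\rho|}\ \subset\ \C[\bu,p_1,\dots,p_w],
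\end{equation}
where $\rho$ runs over the partitions of size at most $w$. The elements of this space which do not involve $p_1,\dots,p_w$ are those of $V_w$.
\end{lemma}

\begin{proof}
Consider one determinant of excess at most $w$. If $e_j>\gamma_j$ then the same is true of all later exponents, so $e_j=\gamma_j$ for $j\le d-w$. As $\gamma_j=j+g-1$ for $j>g$, the possible exponents are exactly $e_j=\gamma_j+\beta_{d+1-j}$, where $\beta$ is a partition whose size is the excess. Dividing the determinant by $\Delta(t_1\cdots t_d)^g$ gives the character of $GL_d$ with highest weight $(\beta_1,\beta_2,\dots,-\lambda_2,-\lambda_1)$. The lengths of $\beta$ and $\lambda$ total at most $d$, so by Koike's formula \cite{K} this character is
\[
G_\beta=\sum_\zeta(-1)^{|\zeta|}s_{\beta/\zeta}(t)\,s_{\lambda/\zeta'}(t^{-1}).
\]
Let $Y$ be an auxiliary alphabet, $b_k=p_k(Y)/k$ and $\bm b=(b_{w_1},\dots,b_{w_g})$. The Cauchy identity, and the expansion of $s_\lambda$ at a difference of alphabets, give
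\[
\sum_\beta s_\beta(Y)G_\beta=e^{\sum_kb_kp_k}\sum_\zeta(-1)^{|\zeta|}s_\zeta(Y)s_{\lambda/\zeta'}(t^{-1})=e^{\sum_kb_kp_k}\,S(\bu-\bm b).
\]
The $s_\beta(Y)$ form a homogeneous basis for the polynomials in the $b_k$. So the $\widetilde F$ of excess $w$ span the same space as the Taylor coefficients of weight $w$, in $m$ sets of variables $b^{[j]}$, of
\[
\prod_{j=1}^m e^{\sum_kb^{[j]}_kp_k}\,S(\bu-\bm b^{[j]}).
\]
Now let $b$ be the mean of the $b^{[j]}$ and put $\ba_j=\bm b-\bm b^{[j]}$. The product becomes
\[
\exp\Big(\sum_kb_k(mp_k-\delta_k)\Big)\prod_{j=1}^mS(\bu+\ba_j),
\]
whose coefficients of weight $w$ span the sum (\ref{eq:stable}). For $h\in\C[\bu]$, the part of $\prod_{k\in\rho}(mp_k-\delta_k)h$ of top degree in $p_1,\dots,p_w$ is $\prod_{k\in\rho}(mp_k)\,h$. This shows that the sum is direct, and proves the last claim.
\end{proof}

\subsection{The dimension}

Lemma \ref{lem:lift} gives $\dim V\le m^g$. For the reverse inequality fix $d\ge2m\ell+g$. For all values of $\mu$, the closures of the curves (\ref{eq:curve}) in $\mathbb P(1,n,s)$ are integral, avoid the singular points of that surface, and are smooth at $\infty$. Their Hilbert schemes of $d$ points thus form a flat projective family over the space of parameters. Let $\mathcal L$ be the determinant of the tautological bundle of $\cO((d+g-1)\infty)$ on this family.

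On a non-singular curve the map $Z\mapsto\cO((d+g-1)\infty-Z)$ is onto $\mathrm{Pic}^{g-1}$. The cohomology of this line bundle is computed by restricting the $d$-dimensional space $H^0(\cO((d+g-1)\infty))$ to $Z$. The determinant of that restriction is a section of $\mathcal L$, and is the pull-back of the equation of $\Theta$. Therefore $h^0(\mathcal L^m)\ge m^g$. By semicontinuity this remains true at $\mu=0$.

At $\mu=0$ the sections of $\mathcal L^m$ restrict injectively to $X_d$, and by Lemma \ref{lem:haiman} each gives some $F\in A_d^m$. Let one point tend to $\infty$ with the others fixed and general. We see that $F$ has degree at most $m(d+g-1)$ in each $t_a$, which says that $\widetilde F$ is a symmetric polynomial in the $t_a^{-1}$. So each homogeneous component of $F$ has excess $w\le m\ell$, and the corresponding component of $\widetilde F$ is a polynomial in $p_{-1},\dots,p_{-m\ell}$. It also lies in (\ref{eq:stable}). By algebraic independence it does not involve $p_1,\dots,p_w$, and so belongs to $V_w$. Hence $\dim V\ge m^g$.

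\subsection{The weights}\label{ss:weights}

We compute the Hilbert series of $A_d^m$ by localisation, for the action of $\C^*$ that gives $x$ and $y$ degrees $n$ and $s$. Let $d\ge2g$.

\emph{Fixed points.} To a partition $\kappa$ attach the set $E_\kappa=\{j-1-\kappa_j:j\ge1\}\subset\Z$. Its cells correspond to the pairs $a<b$ with $a\in E_\kappa$ and $b\notin E_\kappa$, the hook length being $b-a$. So $\kappa$ is an $(n,s)$-core exactly when $E_\kappa+\Sigma\subset E_\kappa$, and then all hook lengths are gaps. The hook lengths in one row or column are distinct, so $\kappa$ fits in a $g\times g$ square.

The fixed points of $X_d$ are the graded ideals of $\C[\Sigma]$ of colength $d$. Such an ideal is spanned by the $t^e$ with $e\in E$, where $E\subset\Sigma$ is stable under adding $\Sigma$ and omits $d+g$ non-negative integers. Thus $E=E_\kappa+d+g$ for a unique core $\kappa$. Every core occurs, because $\min(E_\kappa+d+g)\ge d\ge2g$. These points are reduced in the fixed scheme, since an ideal and its quotient have no degree in common and so admit no non-zero homomorphism of degree zero. The fibre of $\cO(1)$ at $E$ has degree
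\[
\sum_{e\in\Sigma\setminus E}e=\gamma_1+\dots+\gamma_d+|\kappa| .
\]

\emph{Characters.} Put $M=[n][s]$ and $B=\sum_{e\in\Sigma\setminus E}q^e$, and let a bar denote $q\mapsto q^{-1}$. The description of $\cH_d$ by commuting matrices shows that its cotangent space at our point has character $\bar B+q^{n+s}B-MB\bar B$ \cite[Section 5.2]{Nak}. The equations of $X_d$ have character $q^{ns}\bar B$. Since $M\sum_{e\in\Sigma}q^e=1-q^{ns}$, the difference is
\[
\Omega_{\kappa,d}=q^{n+s}B+M\sum_{a\in E,\ b\in\Sigma\setminus E}q^{a-b}.
\]
Replacing $\Sigma\setminus E$ by $\Sigma$ in the first term and by $\Z\setminus E$ in the second changes only terms of degree greater than $d-2g$. The result is
\[
\Omega_\kappa=q^{n+s}\sum_{e\in\Sigma}q^e+M\sum_{a\in E_\kappa,\ b\notin E_\kappa}q^{a-b}.
\]
For $k>0$, an increasing arithmetic progression of difference $k$ enters $E_\kappa$ once more often than it leaves. So in the last sum the coefficient of $q^k$ exceeds that of $q^{-k}$ by $k$, and the sum equals $q/(1-q)^2+\sum_h(q^h+q^{-h})$. Using
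\[
\frac{Mq}{(1-q)^2}=\sum_{k=1}^{n+s-1}q^k+\sum_{a=1}^{n-1}\sum_{b=1}^{s-1}q^{a+b}
\]
we obtain
\begin{equation}\label{eq:Omega}
\Omega_\kappa=\frac q{1-q}+\sum_{a=1}^{n-1}\sum_{b=1}^{s-1}q^{a+b}-\sum_{i=1}^gq^{n+s+w_i}+M\sum_h(q^h+q^{-h}).
\end{equation}
No hook length is $n$, $s$ or $n+s$. Hence neither $\Omega_\kappa$ nor $\Omega_{\kappa,d}$ has a constant term.

\emph{Localisation.} Write $\mathrm{Exp}(\sum_kc_kq^k)=\prod_k[k]^{-c_k}$. We apply the localisation theorem \cite{T} on the smooth variety $\cH_d$ to the Koszul complex of Lemma \ref{lem:haiman}. This is legitimate because $\cH_d$ is projective over the positively graded affine variety $\mathrm{Sym}^d\C^2$.

On a component $W$ of the fixed locus of $\cH_d$, the section $y^n-x^s$ lies in the part $\cB_0$ of $\cB$ of degree $ns$, and it cuts out the fixed scheme of $X_d$. If it has no zero on $W$ then the Koszul complex is exact and $W$ contributes nothing. At a zero, $\dim W-\mathrm{rank}\,\cB_0$ is the constant term of $\Omega_{\kappa,d}$, which vanishes. So the Koszul complex of $\cB_0$ resolves the finitely many reduced points on $W$. Each contributes the character of $\cO(m)$ times $\mathrm{Exp}(\Omega_{\kappa,d})$. By Lemma \ref{lem:haiman}, the Hilbert series of $A_d^m$ graded by excess is therefore
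\[
\sum_\kappa q^{m|\kappa|}\,\mathrm{Exp}(\Omega_{\kappa,d}).
\]
Let $d\to\infty$. By (\ref{eq:Omega}) this series tends to $\chi_m(q)/\prod_{k\ge1}[k]$. By Lemma \ref{lem:stable} it tends to $\sum_w(\dim V_w)q^w/\prod_{k\ge1}[k]$. Proposition \ref{prop:key} is proved. \qed

\vspace{3mm}

Fixed point sums of this type are known as wild Hitchin characters \cite{FPYY,DGNPY}. What we need beyond localisation is the identification of the sum with the Hilbert series of $V$. As $m\to\infty$ only the empty core survives in (\ref{eq:chi}). For $n=2$ the remaining product is Nakayashiki and Smirnov's character of the affine ring \cite{NS}; see \cite{SZ} for spectral curves of higher rank.

\section{Two families of examples}\label{sec:ex}

\subsection{The hyperelliptic curves}

Let $(n,s)=(2,2g+1)$. Consider the sequences of integer pairs
\begin{equation}\label{eq:seq}
(j_1,k_1)\le\dots\le(j_g,k_g),\qquad 1\le j_i\le m,\quad 0\le k_i\le g-i,
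\end{equation}
with the pairs compared lexicographically. To each we attach the exponents
\[
\nu_i=\begin{cases}m(g+1-i)-2k_i&\text{if }j_i=1,\\ (m-j_i)(g+1-i)-k_i&\text{if }j_i\ge2.\end{cases}
\]

\begin{theorem}\label{thm:hyp}
Substitute $v_i=(z_1^{w_i}+\dots+z_g^{w_i})/w_i$ in $\cR(\bu,\bv)$. The coefficients of the monomials $z_1^{\nu_1}\cdots z_g^{\nu_g}$, one for each sequence (\ref{eq:seq}), form a basis for $\Gamma(m)$ on every $(2,2g+1)$-curve. They also form a basis over $\C[\mu]$, and their weights are $\sum_i\nu_i-m\ell$.
\end{theorem}

The proof restricts successively to smaller symmetric products, an idea used for $m=2$ in \cite{OPP}, and follows leading terms as Cavey does for the plane \cite{C}. Sections on the symmetric square of a hyperelliptic curve were constructed in \cite{IL}. Write $\Delta_x=\prod_{a<b}(t_b^2-t_a^2)$.

\begin{lemma}\label{lem:div}
Let $j\ge2$ and $F\in A_d^j$. If $F/\Delta^j$ has degree less than $jg$ in each variable then $F\in\Delta_xA_d^{j-1}$.
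\end{lemma}

\begin{proof}
For $d=1$ both spaces are $\C[\Sigma]$, so let $d\ge2$ and put $t_1=-t_2=t$. The difference of the first two rows of a determinant involves only odd exponents, which are at least $2g+1$. So each determinant is divisible by $t^{2g+1}\prod_{a\ge3}(t^2-t_a^2)$, and $F$ is divisible by a polynomial of degree $j(2g+2d-3)$ in $t$. But $F$ has degree at most $j(2d-3)+2(jg-1)$ in $t$, and so it vanishes.

Now $\Delta_x$ is the section $1\wedge x\wedge\dots\wedge x^{d-1}$ of $\cO(1)$ on $X_d$. It vanishes at an ideal $I$ when $\C[x]\to\C[\Sigma]/I$ is not onto. By Nakayama's lemma this means that $I=(x-c)I'$ for some $c$ and some ideal $I'$ of colength $d-2$. Its zero divisor is thus the image of $\C\times X_{d-2}$, and is irreducible. At a general point of it we have distinct $t_a$ with $t_1=-t_2$, and $\Delta_x$ vanishes to first order. As $X_d$ is Cohen--Macaulay, the divisor is reduced. Hence $F/\Delta_x$ is a section of $\cO(j-1)$, and Lemma \ref{lem:haiman} applies.
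\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $A(d,j,k)$ consist of the $F\in A_d^j$ for which $F/\Delta^j$ has degree at most $jg+k$ in each variable. By Laplace expansion, the coefficient of any power of $t_d$ in an element of $A_d^j$ lies in $A_{d-1}^j$. Order monomials lexicographically, with $t_d$ the most significant variable.

Suppose that $d\le g$, and that either $j\ge2$ and $0\le k\le g-d$, or $(j,k)=(1,g-d)$. We claim that each non-zero $F\in A(d,j,k)$ has leading monomial $\prod_it_i^{e_i}$ with
\[
e_i=\begin{cases}2k_i+2j(i-1)&\text{if }j_i=1,\\ j_i(i+g-1)+k_i+2(j-j_i)(i-1)&\text{if }j_i\ge2,\end{cases}
\]
for some $(j_1,k_1)\le\dots\le(j_d,k_d)\le(j,k)$ with $j_i\ge1$ and $0\le k_i\le g-i$.

If $j=1$ then $F$ has degree less than $2g$ in each variable. So it is an alternating polynomial in the $t_a^2$, of degree less than $g$ in each, and the claim is clear. For $j\ge2$ we use induction on $d+j$, the case $d=0$ being empty. Let $jg+k'$ be the degree of $F/\Delta^j$ in $t_d$.
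\begin{itemize}
\item If $k'\ge0$ take $(j_d,k_d)=(j,k')$. The leading coefficient of $F$ in $t_d$ lies in $A(d-1,j,k')$.
\item If $k'<0$ then Lemma \ref{lem:div} gives $F=\Delta_xF'$, and comparing degrees shows that $F'\in A(d,j-1,g-d)$. The factor $\Delta_x$ adds $2(i-1)$ to $e_i$.
\end{itemize}
This proves the claim.

For $h\in V$, the polynomial $\Delta^m(t_1\cdots t_d)^{mg}h(\bu)$ lies in $A_d^m$ for large $d$, by Lemma \ref{lem:stable}. Taking the coefficient of $t_d^{m(d+g-1)}$ lowers $d$ by one, so this is true for all $d$. For $d=g$ we get an element of $A(g,m,0)$, which is non-zero if $h$ is. Put $z_i=t_i^{-1}$. By the claim, the lexicographically lowest monomial of $h$ in the $z_i$ has exponents $m(i+g-1)-e_i=\nu_i$, for some sequence (\ref{eq:seq}). So the coefficients of these monomials, as functionals, span the dual of $V$.

It remains to count the sequences. Fix the $j_i$ and let $d_j$ be the number of $i$ with $j_i\le j$. The $k_i$ with $j_i=j$ are weakly increasing and at most $g-d_j$, so there are $\binom{g-d_{j-1}}{d_j-d_{j-1}}$ choices for them. The product over $j$ is a multinomial coefficient, and these sum to $m^g$. The functionals are therefore a homogeneous basis for the dual of $V$, and Lemmas \ref{lem:dual} and \ref{lem:lift} finish the proof.
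\end{proof}

For $g=m=3$ the theorem gives 27 weights, which are those of the basis in \cite{EEO}.

\subsection{The $(3,5)$-curve}

The $(3,5)$-cores are $\emptyset$, $(1)$, $(2)$, $(1,1)$, $(3,1)$, $(2,1,1)$ and $(4,2,1,1)$. For all $m$, formula (\ref{eq:chi}) becomes
\begin{align*}
\chi_m={}&\frac{[9][10][12][15]}{[2][3]^2[4]^2[5]^2[6]}
-\frac{q^{m+1}[10][12][15]}{[1]^2[3]^2[5]^2[7]}
+\frac{2q^{2m+3}[12][15]}{[1][2]^2[3][5][6]}\\
&-\frac{2q^{4m+7}[15]}{[1][2][3][4][5]}
+\frac{q^{8m+14}}{[1][2][4][7]} .
\end{align*}
When $m=3$ the coefficients $N_0,\dots,N_{24}$ are
\[
1,0,1,2,2,2,4,2,5,5,4,6,6,4,6,5,5,5,4,2,4,2,2,1,1 .
\]
These agree, weight by weight, with the 81 functions found by computer in \cite{E}.

\section{Differential equations and addition formulae}\label{sec:add}

A product of universal functions of levels $m$ and $m'$ is universal of level $m+m'$, and differentiation raises the level by one. By Theorem \ref{thm:main}(iii), every product or derivative of basis functions is therefore a combination of basis functions with coefficients in $\C[\mu]$. The matrix $T^{-1}$ of Lemma \ref{lem:lift} reads off these coefficients from finitely many terms of the $\sigma$-expansion.

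The same matrix gives addition formulae. Let $F_1,\dots,F_{m^g}$ be one of our bases, and for $\epsilon^m=1$ write $\epsilon\cdot\bv=(\epsilon^{w_1}v_1,\dots,\epsilon^{w_g}v_g)$.

\begin{theorem}
Let $m\in\Sigma$, $m\geq2$, and consider the $(n,s)$-curves whose non-zero parameters all have weight divisible by $m$. Then
\[
\frac{\prod_{\epsilon^m=1}\sigma(\bu+\epsilon\cdot\bv)}{\sigma(\bu)^m\sigma(\bv)^m}=\sum_{a,b}C_{ab}(\mu)F_a(\bu)F_b(\bv),\qquad C=(T^{-1})^{\mathsf T}\,U\,T^{-1},
\]
where $U_{ab}$ is the coefficient of $\bu^{\beta_a}\bv^{\beta_b}$ in the numerator on the left. In particular the $C_{ab}$ are polynomials in the parameters.
\end{theorem}

\begin{proof}
No gap is divisible by $m$, so $\sum_\epsilon\epsilon\cdot\bv=0$. By (\ref{eq:Phi}) the left hand side lies in $\Gamma(m)$ as a function of $\bu$. Homogeneity gives $\sigma(\epsilon\cdot\bu)=\epsilon^\ell\sigma(\bu)$ on these curves, so exchanging $\bu$ and $\bv$ changes it at most by a sign. It therefore lies in $\Gamma(m)\otimes\Gamma(m)$. Clearing denominators and comparing coefficients gives $U=T^{\mathsf T}CT$.
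\end{proof}

Taking $m=n$ covers all cyclic $(n,s)$-curves, and so the three-term formula of \cite{E}. Taking $m=5$ on $y^3=x^5+\mu_{00}$ covers the five-term formula proposed there, which required a basis for $\Gamma(5)$.

\begin{thebibliography}{99}

\bibitem{AIK} A.~Altman, A.~Iarrobino and S.~Kleiman, Irreducibility of the compactified Jacobian, in \emph{Real and complex singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977, 1--12.

\bibitem{BEL} V.~M.~Buchstaber, V.~Z.~Enolskii and D.~V.~Leykin, Rational analogs of Abelian functions, \emph{Funct. Anal. Appl.} 33 (1999), 83--94.

\bibitem{C} I.~Cavey, Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces, arXiv:2203.02843.

\bibitem{CN} K.~Cho and A.~Nakayashiki, Differential structure of Abelian functions, \emph{Internat. J. Math.} 19 (2008), 145--171.

\bibitem{DGNPY} M.~Dedushenko, S.~Gukov, H.~Nakajima, D.~Pei and K.~Ye, 3d TQFTs from Argyres--Douglas theories, arXiv:1809.04638.

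\bibitem{EEO} J.~C.~Eilbeck, M.~England and Y.~\^Onishi, Abelian functions associated with genus three algebraic curves, arXiv:1008.0289.

\bibitem{E} M.~England, Deriving bases for Abelian functions, arXiv:1103.0468.

\bibitem{EA} M.~England and C.~Athorne, Building Abelian functions with generalised Baker--Hirota operators, \emph{SIGMA} 8 (2012), 037.

\bibitem{FPYY} L.~Fredrickson, D.~Pei, W.~Yan and K.~Ye, Argyres--Douglas theories, chiral algebras and wild Hitchin characters, arXiv:1701.08782.

\bibitem{H} M.~Haiman, Vanishing theorems and character formulas for the Hilbert scheme of points in the plane, \emph{Invent. Math.} 149 (2002), 371--407.

\bibitem{IL} H.~Ivey-Law, \emph{Algorithmic aspects of hyperelliptic curves and their Jacobians}, PhD thesis, Aix-Marseille and Sydney, 2012.

\bibitem{K} K.~Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, \emph{Adv. Math.} 74 (1989), 57--86.

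\bibitem{Nak} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, American Mathematical Society, 1999.

\bibitem{N10} A.~Nakayashiki, On algebraic expressions of sigma functions for $(n,s)$ curves, \emph{Asian J. Math.} 14 (2010), 175--212.

\bibitem{N11} A.~Nakayashiki, On hyperelliptic Abelian functions of genus 3, arXiv:0809.3303.

\bibitem{NS} A.~Nakayashiki and F.~A.~Smirnov, Cohomologies of affine Jacobi varieties and integrable systems, arXiv:math-ph/0001017.

\bibitem{OPP} W.~M.~Oxbury, C.~Pauly and E.~Previato, Subvarieties of $\mathcal{SU}_C(2)$ and $2\theta$-divisors in the Jacobian, \emph{Trans. Amer. Math. Soc.} 350 (1998), 3587--3614.

\bibitem{SZ} F.~A.~Smirnov and V.~Zeitlin, Affine Jacobians of spectral curves and integrable models, arXiv:math-ph/0203037.

\bibitem{T} R.~W.~Thomason, Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique, \emph{Duke Math. J.} 68 (1992), 447--462.

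\end{thebibliography}

\end{document}
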